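\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of the rigidity of the hexagonal\\ Delaunay triangulated plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that a flat, complete, Delaunay metric which is PL conformal to the regular hexagonal triangulation is regular. Degenerate triangles are allowed. The maximum principle comes from linear interpolation in $e^{-2u}$, and the proof ends with a geometric series.
\end{abstract}

\section{Introduction}\label{intro}

Let $T=(V,E,F)$ be a triangulation of a surface. A \emph{generalized PL metric} is a function $l:E\to\mathbb{R}_{>0}$ satisfying the weak triangle inequalities on every face. Each face is then a Euclidean triangle or is \emph{degenerate}. A degenerate triangle is a segment, whose long side faces the angle $\pi$ and whose two short sides face the angle $0$. The metric is \emph{flat} if the angles at each vertex add up to $2\pi$, and \emph{Delaunay} if the two angles facing each edge add up to at most $\pi$. Gluing the triangles along their edges gives a space with an intrinsic distance, which we denote by $X_l$.

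\begin{definition}[Luo \cite{Luo}]
A generalized PL metric $l$ is \emph{PL conformal} to $l_0$, written $l=u*l_0$, if there is a function $u:V\to\mathbb{R}$ with $l_{ij}=e^{u_i+u_j}(l_0)_{ij}$ for all $ij\in E$.
\end{definition}

On a closed surface, the curvature determines a PL metric within its conformal class up to scale, by Bobenko, Pinkall and Springborn \cite{BPS}. The first non-compact case to be studied was the standard hexagonal triangulation of $\mathbb{C}$ with $l_0\equiv1$, in analogy with the theorem of Rodin and Sullivan \cite{RS} on circle packings. Wu, Gu and Sun \cite{WGS} proved rigidity there for uniformly acute metrics. Dai, Ge and Ma \cite{DGM} weakened this hypothesis to the Delaunay condition, and Luo, Sun and Wu \cite{LSW} did so independently for all lattices. The purpose of this paper is to give a simpler proof of the main theorem of \cite{DGM}.

\begin{theorem}[\cite{DGM,LSW}]\label{main}
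Let $T$ be the standard hexagonal triangulation of $\mathbb{C}$, let $l_0\equiv 1$, and let $l=u*l_0$ be a generalized PL metric. If $l$ is flat, Delaunay and complete, in the sense that $X_l$ is isometric to the Euclidean plane, then $l$ is constant.
\end{theorem}

Several extensions are now known. Dai and Wu \cite{DW} treated general triangulations under uniform angle conditions, using quasiconformal maps and extremal length. Luo, Luo and Rao \cite{LLR} covered all Delaunay triangulations of the plane, using Pogorelov's rigidity theorem for convex bodies. Hua and Zhou \cite{HZ} showed by a multiscale energy estimate that flatness alone makes $u$ affine on the hexagonal triangulation. We neither use nor recover these results.

Our proof keeps the plan of \cite{WGS,DGM,LSW}, which is to apply a maximum principle to $u$ and a translate of $u$, at a place where their difference is nearly extremal. It shortens the two main steps.

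The first step is the maximum principle. The difficulty is to join two Delaunay hexagons by a monotone path of Delaunay hexagons. This is done in \cite{DGM} with an auxiliary flow, and in \cite{LSW} with an extremal argument and a case analysis. We observe that the straight segment in the variables $e^{-2u}$ is such a path. It is well known that the Delaunay inequalities are linear in these variables (see \cite{Penner,GLSW} and \cite[Proposition 3.2]{BL}), but we have not found this use of the fact in the literature.

The second step is the contradiction with completeness. The earlier proofs make $u$ nearly affine in two directions, and then show that the resulting spiral triangulation overlaps itself. We need only one direction and no study of spirals. A geometric series puts infinitely many vertices in one disk, and the Delaunay condition keeps them a definite distance apart.

Section \ref{outline} states the ingredients and deduces Theorem \ref{main}. Sections \ref{p1} and \ref{p2} supply the two postponed proofs. Section \ref{hyp}, which is not needed for the theorem, explains the variables $e^{-2u}$ in hyperbolic terms.

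\section{Proof of Theorem \ref{main}}

\subsection{Outline of the proof}\label{outline}

Identify $V$ with the lattice $\mathbb{Z}+\mathbb{Z}\omega$, where $\omega=e^{\pi\sqrt{-1}/3}$. Put $x_i=e^{-u_i}$, so that $l_{ij}=1/(x_ix_j)$. Multiplying the sides of a face $ijk$ by $x_ix_jx_k$ shows that
\begin{equation}\label{similar}
\text{the face $ijk$ is similar to the triangle with sides $x_i,x_j,x_k$,}
\end{equation}
where the side $x_i$ faces the angle at $i$. We call a positive function $x$ \emph{admissible} at a vertex $i$ if the six faces at $i$ satisfy the weak triangle inequalities, their angles at $i$ add up to $2\pi$, and the six edges at $i$ are Delaunay. This condition is invariant under scaling $x$, and it passes to positive pointwise limits.

Let $H=(i_0;i_1,\dots,i_6)$ be a hexagon with center $i_0$. When working in $H$ we write $x_j$ for $x_{i_j}$, and we read the indices $1,\dots,6$ cyclically. The key step is the maximum principle of \cite{DGM,LSW}.

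\begin{lemma}\label{mp}
Let $x$ and $x'$ be admissible at $i_0$. If $x_j/x_0\le x'_j/x'_0$ for $j=1,\dots,6$, then all six inequalities are equalities.
\end{lemma}

We prove Lemma \ref{mp} in Section \ref{p1}. Compactness will come from the following form of the ratio lemma of \cite{WGS}.

\begin{lemma}\label{ratio}
If $x$ is admissible at $i_0$, then $x_j\le 4x_0$ for $j=1,\dots,6$.
\end{lemma}

\begin{proof}
Some angle at $i_0$ is at least $\pi/3$. The side facing it is not strictly shorter than both other sides, so $x_k\le x_0$ for some $k\in\{1,\dots,6\}$, by \eqref{similar}. The triangle inequalities give $|x_{j+1}-x_j|\le x_0$, and every $j$ is within three steps of $k$.
\end{proof}

Completeness is used only through the next statement, which we prove in Section \ref{p2}.

\begin{proposition}\label{sep}
Under the hypotheses of Theorem \ref{main}, there are points $z_i\in\mathbb{C}$, $i\in V$, such that
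\begin{equation}\label{z}
|z_i-z_j|=\frac{1}{x_ix_j}\quad\text{if } ij\in E,
\qquad\quad
|z_i-z_j|\ge\frac{1}{4x_i^2}\quad\text{whenever } j\ne i.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $x$ is not constant. Let $q$ be the supremum of $x_j/x_i$ over ordered pairs of adjacent vertices. Then $1<q\le4$ by Lemma \ref{ratio}. Choose a unit vector $c\in V$ and vertices $a_n$ with $x_{a_n+c}/x_{a_n}\to q$, and put
\[
x^{(n)}_i=\frac{x_{a_n+i}}{x_{a_n}},\qquad z^{(n)}_i=x_{a_n}^2\,(z_{a_n+i}-z_{a_n}).
\]
Each pair $(x^{(n)},z^{(n)})$ satisfies \eqref{z}, with $x^{(n)}_0=1$ and $z^{(n)}_0=0$. For fixed $i$, Lemma \ref{ratio} and \eqref{z} bound $\log x^{(n)}_i$ and $z^{(n)}_i$ independently of $n$. So a subsequence converges pointwise. From now on $(x,z)$ denotes the limit. It satisfies \eqref{z}, the function $x$ is positive and admissible at every vertex, and
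\[
x_{i+c}\le q\,x_i\quad\text{for all } i\in V,\text{ with equality at } i=0.
\]

If equality holds at $i$, then $x_{j+c}/x_{i+c}\le x_j/x_i$ for the six neighbors $j$ of $i$. Lemma \ref{mp}, applied to the hexagons centered at $i+c$ and $i$, shows that equality holds at these neighbors too. Hence
\[
x_{i+c}=q\,x_i\quad\text{for all } i\in V.
\]

Thus translation by $c$ divides every edge length by $q^2$. In particular the sequence $z_i,z_{i+c},z_{i+2c},\dots$ converges to a point $p_i$, and
\[
|z_i-p_i|\le\sum_{m\ge0}\frac{1}{q^{2m+1}x_i^2}=\frac{q}{(q^2-1)\,x_i^2}.
\]
If $ij\in E$, then $|z_{i+mc}-z_{j+mc}|=q^{-2m}|z_i-z_j|\to0$, so $p_i=p_j$. Therefore all the $p_i$ are one point $p$.

Each of the infinitely many lattice lines parallel to $c$ contains a vertex $i$ with $1\le x_i<q$. The corresponding points $z_i$ all lie within distance $q/(q^2-1)$ of $p$. By \eqref{z}, any two of them are at least $1/(4q^2)$ apart. A disk cannot contain infinitely many such points, and this contradiction proves the theorem.
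\end{proof}

\subsection{Proof of Lemma \ref{mp}}\label{p1}

Scale so that $x_0=x'_0=1$. For $j=1,\dots,6$ and $0\le t\le1$ put
\[
d_j=(x'_j)^2-x_j^2\ge0,\qquad y_j=y_j(t)=x_j^2+t\,d_j.
\]
We must show that every $d_j$ is zero. We follow the hexagon defined by the values $1,\sqrt{y_1},\dots,\sqrt{y_6}$ as $t$ varies.

\medskip
\noindent\emph{The triangle inequalities hold along the path.}
By Heron's formula, $1,\sqrt{y_j},\sqrt{y_{j+1}}$ satisfy the weak triangle inequalities exactly when
\[
Q_j=4y_j-(1+y_j-y_{j+1})^2\ge0,
\]
and the strict ones exactly when $Q_j>0$. The function $Q_j(t)$ is a concave polynomial, nonnegative at $t=0$ and $t=1$. It is nonconstant unless $d_j=d_{j+1}=0$. So the face $i_0i_ji_{j+1}$ either does not change at all, or is nondegenerate for $0<t<1$.

\medskip
\noindent\emph{The Delaunay condition holds along the path.}
Let $\beta_j^{\pm}$ be the angle at $i_{j\pm1}$ in the face $i_0i_ji_{j\pm1}$. These are the two angles facing the edge $i_0i_j$. By \eqref{similar} and the law of cosines, $2\sqrt{y_j}\cos\beta_j^\pm=1+y_j-y_{j\pm1}$. Hence
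\begin{equation}\label{slack}
s_j:=2+2y_j-y_{j-1}-y_{j+1}=2\sqrt{y_j}\,(\cos\beta_j^++\cos\beta_j^-)
\end{equation}
has the same sign (positive, zero or negative) as $\pi-\beta_j^+-\beta_j^-$. Since $s_j$ is affine in $t$ and nonnegative at both ends, it is nonnegative throughout.

\medskip
\noindent\emph{The angle sum is monotone.}
Let $\theta$ be the angle at $i_0$ in a nondegenerate face $i_0i_ji_{j\pm1}$. Differentiating $\cos\theta=(y_j+y_{j\pm1}-1)/(2\sqrt{y_jy_{j\pm1}})$ and using the law of sines gives Luo's formula \cite{Luo},
\[
\frac{\partial\theta}{\partial y_j}=-\frac{\cot\beta_j^\pm}{2y_j}.
\]
The sum $\Theta(t)$ of the six angles at $i_0$ is continuous on $[0,1]$, and for $0<t<1$
\[
\Theta'(t)=-\sum_{j:\,d_j>0}\frac{d_j}{2y_j}\,(\cot\beta_j^++\cot\beta_j^-).
\]
Only nondegenerate faces occur in this sum. Each bracket has the same sign as $\pi-\beta_j^+-\beta_j^-$, and hence as $s_j$. So $\Theta'\le0$. Since $\Theta(0)=\Theta(1)=2\pi$, every term vanishes, that is,
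\[
s_j\equiv0\quad\text{whenever } d_j>0.
\]

Differentiating in $t$ gives $2d_j=d_{j-1}+d_{j+1}$ whenever $d_j>0$. Suppose that $\max_j d_j>0$. Then this maximum spreads from an index to both its neighbors, so all $d_j$ are positive and all $s_j$ vanish. But $s_1+\dots+s_6=12$ by \eqref{slack}. Hence every $d_j$ is zero. \qed

\begin{remark}
The same proof works at a vertex of any degree and for any background metric, which is the setting of \cite[Theorem 3.1]{LSW}. Normalize $u_0=0$ and put $y_j=l_{i_0i_j}^{-2}$. The side $1$ is replaced by $b_j=l_{i_ji_{j+1}}/(l_{i_0i_j}l_{i_0i_{j+1}})$, which does not depend on $u$. Then
\[
s_j=b_{j-1}+b_j+\frac{y_j-y_{j-1}}{b_{j-1}}+\frac{y_j-y_{j+1}}{b_j},
\qquad \sum_j s_j=2\sum_j b_j>0.
\]
\end{remark}

\subsection{Proof of Proposition \ref{sep}}\label{p2}

\noindent\emph{No face is degenerate.}
The plane is not a countable union of segments, so some face is nondegenerate. If another face is degenerate, then some edge $e_0$ is shared by a nondegenerate face $\tau_0$ and a degenerate face $\tau_1$.

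The long side of a degenerate face is opposite an angle $\pi$. By the Delaunay condition, it is opposite an angle $0$ in the adjacent face. So the adjacent face is also degenerate, and has this edge as a short side. It follows that $e_0$ is a short side of $\tau_1$. Crossing long sides repeatedly, we obtain degenerate faces $\tau_1,\tau_2,\dots$, where $\tau_n$ has a short side $e_{n-1}$ and the long side $e_n$.

In $\tau_n$, the interior points of $e_0$ lie on $e_{n-1}$ and $e_n$, but not on the third side. So they are glued to no faces other than $\tau_0$ and the segments $\tau_1,\tau_2,\dots$. A small ball in $X_l$ about the midpoint of $e_0$ is therefore a half-disk in $\tau_0$. This is impossible, because $X_l$ is isometric to the plane.

\medskip
\noindent\emph{The vertices are separated.}
The isometry $X_l\to\mathbb{C}$ now realizes $T$ as a locally finite triangulation of $\mathbb{C}$ by Euclidean triangles. Its vertices $z_i$ are distinct and satisfy the first part of \eqref{z}. For the second part we use the classical fact that a nearest vertex is a Delaunay neighbor. We prove it by the usual lifting to a paraboloid \cite{ES}.

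Fix $i$, and translate so that $z_i=0$. Let $h:\mathbb{C}\to\mathbb{R}$ be affine on each face, with $h(z_k)=|z_k|^2$ for all $k\in V$. On a face $\tau$ with circumcenter $o$ and circumradius $R$, it agrees with the affine function
\[
h_\tau(w)=|w|^2-|w-o|^2+R^2.
\]
Let $\tau'$ be an adjacent face with third vertex $z_k$. The Delaunay condition says that $|z_k-o|\ge R$, that is, $h_\tau(z_k)\le h_{\tau'}(z_k)$. So $h=\max(h_\tau,h_{\tau'})$ on $\tau\cup\tau'$. Hence $h$ is convex along every segment that avoids the vertices, and by continuity it is convex on $\mathbb{C}$.

Let $r$ be the length of the shortest edge at $i$. The inequality $h(w)\ge r|w|$ holds at $0$ and at its six neighbors. It then holds on the six faces at $0$, since $h$ is affine on each and $|w|$ is convex. As $h$ is convex and $h(0)=0$, for any $w\in\mathbb{C}$ and small $\varepsilon>0$ we get
\[
h(w)\ge\frac{h(\varepsilon w)}{\varepsilon}\ge r|w|.
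\]
Taking $w=z_j$ with $j\ne i$ gives $|z_j|\ge r$. Finally, $r\ge1/(4x_i^2)$ by Lemma \ref{ratio}. \qed

\begin{remark}
The limit taken in Section \ref{outline} could a priori have degenerate faces, and Lemma \ref{mp} allows this. For example, if $\varphi$ is the golden ratio, then $x_{m+n\omega}=\varphi^{2m+n}$ is admissible everywhere and all its faces are degenerate. An argument based on overlaps of positive area has to treat this example separately. The inequality in \eqref{z} excludes it together with all the other cases.
\end{remark}

\section{A viewpoint from hyperbolic geometry}\label{hyp}

As in \cite{BPS}, regard the $l_{ij}$ as Penner's $\lambda$-lengths on a hyperbolic surface with a cusp and a horocycle at each vertex. The horocyclic arc in the corner $i$ of a face $ijk$ has length $l_{jk}/(l_{ij}l_{ik})=x_i^2$. For an edge $ij$ with opposite vertices $k$ and $k'$, the inequality given by \eqref{slack} reads
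\[
x_k^2+x_{k'}^2\le 2x_i^2+2x_j^2 .
\]
This is the inequality that defines the cell of $T$ in Penner's decomposition \cite{Penner}. So the path in Section \ref{p1} keeps the hyperbolic surface fixed and changes the lengths of the horocycles linearly. For the reformulation of Theorem \ref{main} as a rigidity theorem for convex ideal polyhedra, see \cite[Section 3]{DGM}.

\end{document}
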